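\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Le}{\mathcal{L}_\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[The small dispersal limit of a nonlocal Fisher-KPP equation]{The small dispersal limit of a nonlocal Fisher-KPP equation: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the bounded nonnegative solutions of
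$$ \frac{1}{\eps^m}(J_\eps\ast u_\eps-u_\eps)+u_\eps(a-u_\eps)=0\quad\text{in }\R^N, $$
where $0\leq m<2$ and $a$ is a continuous resource that is negative at infinity. We characterize the probability densities $J$ for which a positive solution exists for small $\eps$ and converges to $a^+$ as $\eps\to0^+$. The solution is then unique and the convergence is uniform. For even kernels the condition is $\int_{|y|\geq R}J=o(R^{-m})$. This removes the moment and regularity assumptions from two theorems of Brasseur and settles the questions he raised about their sharpness. For centred kernels without symmetry, the optimal moment assumption is of order $1+m/2$. We also describe what happens for heavier tails and find the exact rate of convergence for kernels with finite variance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Biological context}
Consider a population whose individuals move by jumps and have a fixed amount of energy to spend on dispersal. In the model of Hutson, Martinez, Mischaikow and Vickers \cite{Hutson}, a jump of length $|y|$ costs $|y|^m$, so that jumps of typical length $\eps$ occur at a rate of order $\eps^{-m}$. With logistic growth, the equilibria are the solutions of
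\begin{equation}\label{KPP}
\Le u+u(a-u)=0\quad\text{in }\R^N,
\end{equation}
where
$$ \Le u:=\frac{1}{\eps^m}(J_\eps\ast u-u),\qquad J_\eps(y):=\frac{1}{\eps^N}J\Big(\frac y\eps\Big). $$
Here $J$ is the dispersal kernel and $a$ is the resource. The ecological niche is taken to be bounded:
\begin{equation}\label{HA}
a\in C(\R^N)\cap L^\infty(\R^N),\qquad a^+\not\equiv0,\qquad \limsup_{|x|\to\infty}a(x)<0.
\end{equation}
For $0\leq m<2$, one expects a population that makes many short jumps to survive and to match the resource $a^+$. We ask:
\begin{center}
\emph{For exactly which dispersal kernels is this true?}
\end{center}

Berestycki, Coville and Vo \cite{BCV} initiated the study of the limit $\eps\to0^+$ in \eqref{KPP}. For $0\leq m<2$ they obtained a weak limit $v$ with $v(a-v)=0$, an equation that does not determine $v$. The limit was identified by Brasseur \cite{Br}, whose results are the strongest that we know of. For radial $J$ with a finite moment of order $m$, he proved that a minimal positive solution $u_\eps$ exists for small $\eps$ and that $\liminf_{\eps\to0^+}u_\eps\geq a^+$ \cite[Theorem 1.1]{Br}. If $J$ also has a finite moment of some order $\beta>N$, he obtained uniqueness and integrability. If in addition $a^+$ lies in the Besov space $\mathring B^m_{1,\infty}(\R^N)$, he obtained convergence to $a^+$ almost everywhere \cite[Theorem 1.3]{Br}. In \cite[Remarks 1.2 and 1.4]{Br} he asks whether the moment of order $\beta$ is needed. He also suggests that the Besov assumption is sharp, and that an infinite moment of order $m$ should force either nonexistence or $u_\eps\to0$.

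The same scaling has been studied in time-periodic media \cite{SV}, under Neumann conditions \cite{SLY} and, recently, for the principal eigenvalue of one-dimensional operators with a drift \cite{Vo}. Coville \cite{Cov20} gave a spectral persistence criterion for a moving bounded niche on the line, which allows nonsymmetric compactly supported kernels. These works do not address the question above.

\subsection{Assumptions and main results}
Our only standing assumption on the kernel is
\begin{equation}\label{HJ}
J\in L^1(\R^N),\qquad J\geq0,\qquad \int_{\R^N}J=1.
\end{equation}
Assumptions \eqref{HA} and \eqref{HJ} are in force throughout, and $0\leq m<2$. A \emph{solution} is a nonnegative function $u\in L^\infty(\R^N)$ that satisfies \eqref{KPP} almost everywhere. We denote the tail of $J$ by
$$ T(R):=\int_{|y|\geq R}J(y)\dd y. $$
We begin with even kernels, which include those of \cite{Br}.

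\begin{theo}\label{TH:EVEN}
Let $0\leq m<2$ and let $J$ be even. The following are equivalent.
\begin{itemize}
\item[(i)] For every small $\eps>0$ there is a solution $u_\eps$ of \eqref{KPP}, and these can be chosen so that $\liminf_{\eps\to0^+}u_\eps\geq a^+$ almost everywhere.
\item[(ii)] For every small $\eps>0$, \eqref{KPP} has exactly one nontrivial solution $u_\eps$. It is positive, it belongs to $L^1\cap C_0(\R^N)$, and
$$ \lim_{\eps\to0^+}\big(\|u_\eps-a^+\|_{L^\infty(\R^N)}+\|u_\eps-a^+\|_{L^1(\R^N)}\big)=0. $$
\item[(iii)] $R^m\,T(R)\to0$ as $R\to\infty$.
\end{itemize}
\end{theo}

\begin{remark}
A finite moment of order $m$ implies (iii). Hence the moment of order $\beta>N$ and the Besov assumption can both be dropped from \cite[Theorem 1.3]{Br}, and the convergence is uniform. The moment of order $m$ is not necessary either. For $0<m<2$, a kernel that behaves like $|y|^{-N-m}/\log|y|$ at infinity satisfies (iii), although this moment is infinite.
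\end{remark}

Without symmetry, the size of the tail no longer decides the matter, because a small bias can carry the population out of its niche. The general criterion involves two objects. For a probability measure $\nu$ on $\R^N$ and $r>0$, set
$$ \Theta(\nu,r):=\inf_{p\in\R^N}\int_{B_r}e^{p\cdot y}\dd\nu(y)\in[0,1]. $$
If $\nu$ is even, then $\Theta(\nu,r)=\nu(B_r)$, since $\cosh\geq1$. For $q>0$, define the probability measure
\begin{equation}\label{DEF:G}
G_{\eps,q}:=\sum_{k=0}^\infty\frac{q\eps^m}{(1+q\eps^m)^{k+1}}\,J_\eps^{\ast k},
\end{equation}
where $J_\eps^{\ast0}=\delta_0$. It is the kernel of $q(q-\Le)^{-1}$, that is, the law of the displacement of an individual during an exponential lifetime of mean $1/q$.

\begin{theo}\label{TH:GEN}
Let $0\leq m<2$ and let $J$ be any probability density. Then statements \textup{(i)} and \textup{(ii)} of Theorem~\ref{TH:EVEN} are both equivalent to
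\begin{equation}\label{CRIT}
\lim_{\eps\to0^+}\Theta(G_{\eps,1},1)=1.
\end{equation}
In particular, their validity does not depend on $a$. Moreover:
\begin{itemize}
\item[(a)] The condition $R^mT(R)\to0$ is necessary for \eqref{CRIT}, and the condition $R^mT^*(R)\to0$ is sufficient, where $T^*(R):=1-\Theta(J,R)$.
\item[(b)] If $m=0$, then \eqref{CRIT} holds if and only if $\int J(y)e^{p\cdot y}\dd y\in[1,\infty]$ for all $p\in\R^N$.
\item[(c)] If $J$ has a finite moment of order $1+m/2$ and is centred, that is, $\int yJ(y)\dd y=0$, then \eqref{CRIT} holds.
\end{itemize}
\end{theo}

\begin{remark}
The order $1+m/2$ is optimal. For each $0<m<2$, we construct in the Appendix a centred kernel with finite moments of all smaller orders, including $m$, for which \eqref{KPP} has no nontrivial solution along a sequence $\eps_n\to0$.
\end{remark}

The next result describes tails that are too heavy for (iii). Above the threshold $R^{-m}$ the population dies out. At the threshold, the limit solves a fractional equation.

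\begin{theo}\label{TH:HEAVY}
Let $0<m<2$.
\begin{itemize}
\item[(a)] There is a constant $C_a$, depending only on $a$, such that \eqref{KPP} has no nontrivial solution when $\eps^{-m}T(1/\eps)>C_a$. If $R^mT(R)\to\infty$, this is the case for all small $\eps$.
\item[(b)] Suppose that $J$ is radial and that $R^mT(R)\to c\in(0,\infty)$. Let $u_\eps$ be the unique nontrivial solution if there is one, and let $u_\eps=0$ otherwise. Then $u_\eps$ converges in $L^2(\R^N)$, as $\eps\to0^+$, to a weak solution $v\neq a^+$ of
$$ -\kappa(-\Delta)^{m/2}v+v(a-v)=0, $$
where $\kappa/c>0$ depends only on $N$ and $m$. With $\cE(f):=\kappa\|(-\Delta)^{m/4}f\|_2^2$, the function $v$ is the unique minimizer of
$$ I(f):=\frac12\cE(f)-\frac12\int af^2+\frac13\int f^3 $$
among nonnegative $f\in H^{m/2}\cap L^3(\R^N)$. It is nontrivial if and only if $\cE(f)<\int af^2$ for some $f\in H^{m/2}(\R^N)$, which is true when $c$ is small.
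\end{itemize}
\end{theo}

Finally, we determine the speed of convergence for kernels with finite variance.

\begin{theo}\label{TH:RATE}
Let $0\leq m<2$. Suppose that $a$ is Lipschitz and that $J$ is centred with a finite second moment. Then there is $C>0$ such that, for small $\eps$,
$$ \|u_\eps-a^+\|_{L^\infty(\R^N)}\leq C\eps^{(2-m)/3}. $$
If $a$ is differentiable at a point $x_0$ with $a(x_0)=0$ and $\nabla a(x_0)\neq0$, then the reverse inequality also holds, with another positive constant.
\end{theo}

\subsection{Strategy of proof}
As in \cite{Br}, the lower bound comes from sub-solutions concentrated near a given point of the niche. Those of \cite{Br} rest on the mean value inequality for subharmonic functions, and so require a radial kernel. We use Gaussians instead. We truncate the measure $G_{\eps,q}$, or $J_\eps$, and multiply it by the exponential weight that makes it centred. This Esscher transform of a truncated measure was used by Aurzada and Dereich \cite{AD} for the small deviations of one-dimensional L\'evy processes. We then choose a Gaussian whose covariance is proportional to that of the centred measure. An entropy inequality, in the spirit of Donsker and Varadhan \cite{DV}, shows that convolution barely decreases this Gaussian near its maximum and increases it further away. The gain compensates for the hostile environment, and the estimate holds however anisotropic the measure is.

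For the converse, we write \eqref{KPP} in terms of $G_{\eps,q}$. A Fourier argument shows that (i) forces $G_{\eps,q}\to\delta_0$. If \eqref{CRIT} fails, a weighted estimate then shows that $u_\eps\to0$, along a sequence, on an open part of the niche.

Uniqueness and the upper bound follow from pointwise maximum principles. These replace the integral identities of \cite{Br}, which were the source of the additional assumptions there.

\subsection{Notations}
We write $B_r(x)$ for the open ball of centre $x$ and radius $r$, and $B_r=B_r(0)$. The space $C_0(\R^N)$ consists of the continuous functions that tend to zero at infinity, and $\|\cdot\|_p$ is the norm of $L^p(\R^N)$. Densities are identified with measures, and $\widehat\nu(\xi)=\int e^{-i\xi\cdot y}\dd\nu(y)$. A measure is called \emph{one-sided} if it is carried by a half-space $\{y:\omega\cdot y\leq0\}$ with $|\omega|=1$. An even probability density is never one-sided.

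We set $M:=\max a>0$ and fix $\ell,R_0>0$ such that
$$ a(x)\leq-\ell\quad\text{for }|x|\geq R_0. $$
A \emph{sub-solution} is a nonnegative function $\underline u\in C_0(\R^N)$ with $\Le\underline u+\underline u(a-\underline u)\geq0$ in $\R^N$.

\section{Preliminaries}

It follows from \eqref{DEF:G} that, for bounded $f$,
\begin{equation}\label{RES}
\Le(G_{\eps,q}\ast f)=G_{\eps,q}\ast\Le f=q\,(G_{\eps,q}\ast f-f),
\end{equation}
and that
\begin{equation}\label{SYMB}
\widehat{G_{\eps,q}}=\frac{q}{q+\lambda_\eps},\qquad\text{where }\lambda_\eps(\xi):=\frac{1-\widehat J(\eps\xi)}{\eps^m}.
\end{equation}
By \eqref{RES}, for every $q>0$, equation \eqref{KPP} is equivalent to
\begin{equation}\label{FIX}
u=G_{\eps,q}\ast\Big(u+\frac{u(a-u)}{q}\Big).
\end{equation}

\begin{lemma}[A priori bounds]\label{LE:APRIORI}
Let $u$ be a solution, let $0<q\leq\ell$, and set
\begin{equation}\label{DEF:w}
w:=u\Big(1+\frac{(a-u)^+}{q}\Big)\one_{B_{R_0}}.
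\end{equation}
Then $u\leq M$ and $u\leq G_{\eps,q}\ast w$ almost everywhere, so that $u\in L^1(\R^N)$. For all $r\geq2R_0$ and $p\in\R^N$,
\begin{equation}\label{WEIGHT}
\esssup_{x\in B_{R_0}}\,e^{p\cdot x}u(x)\leq\Big(\int_{B_r}e^{p\cdot y}\dd G_{\eps,q}(y)\Big)\esssup_{x\in B_{R_0}}\,e^{p\cdot x}w(x).
\end{equation}
If $u$ is nontrivial, then
\begin{equation}\label{NEC}
\Theta(G_{\eps,\ell},2R_0)\geq\frac{\ell}{\ell+M}.
\end{equation}
\end{lemma}

\begin{proof}
Almost everywhere, $u(u-M)\leq\Le u\leq\eps^{-m}(\|u\|_\infty-u)$. Taking points at which $u$ approaches $\|u\|_\infty$, we find $\|u\|_\infty\leq M$. Outside $B_{R_0}$ we have $1+(a-u)/q\leq0$, so \eqref{FIX} gives $u\leq G_{\eps,q}\ast w$.

If $x\in B_{R_0}$, then $w(x-y)=0$ for $|y|\geq2R_0$. Writing $e^{p\cdot x}=e^{p\cdot y}e^{p\cdot(x-y)}$, we obtain \eqref{WEIGHT}. If $u$ is nontrivial, then so is $w$, and the left-hand side of \eqref{WEIGHT} is positive. Since $w\leq(1+M/q)u$, the choice $q=\ell$ gives \eqref{NEC}.
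\end{proof}

The next lemma extends \cite[Lemma 2.1 and Proposition 2.4]{Br}, whose proof also uses sums of copies of the support of $J$.

\begin{lemma}[Positivity and continuity]\label{LE:POS}
Suppose that $J$ is not one-sided, and let $\eps>0$. Then every nontrivial solution has a representative in $C_0(\R^N)$, which is positive and satisfies \eqref{KPP} everywhere.
\end{lemma}

\begin{proof}
Let $u$ be a nontrivial solution. The function $f:=J_\eps\ast u$ is continuous, nonnegative and not identically zero, and
\begin{equation}\label{QUAD}
\eps^mu^2+(1-\eps^ma)u=f\quad\text{a.e.}
\end{equation}
Thus $f\leq Cu$ a.e. for some $C>0$, and so $J_\eps\ast f\leq Cf$ everywhere. Let $S$ be the support of the measure $J_\eps$ and let $P:=\{f>0\}$. The last inequality shows that $P+S\subset P$.

Since $S$ has positive measure, Steinhaus' theorem provides a ball $B_\rho(z)\subset S+S$. Since $S$ lies in no half-space $\{\omega\cdot y\leq0\}$, the convex cone that it generates is $\R^N$. Hence $-z$ is a finite sum $\sum_it_is_i$ with $t_i\geq0$ and $s_i\in S$. For each $n\geq1$, every point of the ball of radius $n\rho$ centred at $nz+\sum_i\lfloor nt_i\rfloor s_i$ is a finite sum of elements of $S$. The centres stay bounded, so these balls cover $\R^N$. Therefore $P=\R^N$.

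The quadratic equation \eqref{QUAD} now has exactly one nonnegative root at each point, and this root is positive and continuous. It is the required representative. It tends to zero at infinity because, by Lemma~\ref{LE:APRIORI}, $u(x)\leq C\,G_{\eps,\ell}(\{|y|\geq|x|-R_0\})$ a.e.
\end{proof}

We shall need \eqref{CRIT} at other scales. Call a pair $(r,q)\in(0,\infty)^2$ \emph{admissible} if $m=0$, or if $m>0$ and $q=r^{-m}$.

\begin{lemma}\label{LE:SCALE}
Let $(r,q)$ be admissible. Then \eqref{CRIT} holds if and only if $\Theta(G_{\eps,q},r)\to1$ as $\eps\to0^+$. When $m=0$, this holds if and only if $\Phi(p):=\int J(y)e^{p\cdot y}\dd y\geq1$ for all $p$.
\end{lemma}

\begin{proof}
If $m>0$, then $q\eps^m=(\eps/r)^m$, and a dilation gives $\Theta(G_{\eps,q},r)=\Theta(G_{\eps/r,1},1)$.

Let $m=0$. Then $\Theta(G_{\eps,q},r)=\Theta(G_{1,q},r/\eps)$, and
$$ \int_{\R^N}e^{p\cdot y}\dd G_{1,q}(y)=\sum_{k\geq0}\frac{q\,\Phi(p)^k}{(1+q)^{k+1}} $$
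is at least $1$ exactly when $\Phi(p)\geq1$. So if $\Phi(p)<1$ for some $p$, then $\Theta(G_{\eps,q},r)$ stays bounded away from $1$.

Suppose instead that $\Phi\geq1$. Then $J$ is not one-sided. By compactness of the sphere, $\min_{|\omega|=1}\int_{B_R}(\omega\cdot y)^+\dd G_{1,q}>0$ for large $R$. Fix $\theta<1$. Since $e^s\geq s^+$, the sets
$$ \Big\{p\in\R^N:\int_{B_R}e^{p\cdot y}\dd G_{1,q}(y)\leq\theta\Big\} $$
are compact for large $R$. They decrease with $R$, and their intersection is empty by monotone convergence. Hence they are empty for large $R$, which proves that $\Theta(G_{1,q},R)\to1$.
\end{proof}

\section{Construction of sub-solutions}

The following inequality is the main tool of the paper.

\begin{lemma}\label{LE:GAUSS}
Let $\nu$ be a probability measure whose restriction to $B_r$ is not one-sided. Then the infimum $\Theta=\Theta(\nu,r)$ is attained at some $p\in\R^N$. The probability measure $\mathrm{d}\mu:=\Theta^{-1}e^{p\cdot y}\one_{B_r}\dd\nu$ is centred, and its covariance matrix $\Sigma$ is positive definite. Set $\sigma:=r^{-2}\int|y|^2\dd\mu\leq1$. For all $\eta>0$ and $0<t\leq1$, the function
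$$ \psi(x):=\exp\Big(-p\cdot x-\frac\eta2\,x\cdot\Sigma^{-1}x\Big) $$
belongs to $C_0(\R^N)$ and satisfies
\begin{equation}\label{GAUSS}
\nu\ast\psi(x)\geq\Theta\exp\Big(\frac{\eta t}{r}|x|-N\eta-t^2\sigma\Big)\psi(x)\quad\text{for all }x\in\R^N.
\end{equation}
\end{lemma}

\begin{proof}
The function $p\mapsto\int_{B_r}e^{p\cdot y}\dd\nu$ is smooth. It tends to infinity with $|p|$, because the restriction of $\nu$ is not one-sided. So it has a minimum, and the vanishing of its gradient there means that $\mu$ is centred. No hyperplane through the origin carries $\mu$, so $\Sigma$ is positive definite.

Fix $x=|x|\omega$ with $|\omega|=1$. Discarding the part of $\nu$ outside $B_r$, we get
$$ \frac{\nu\ast\psi(x)}{\psi(x)}\geq\Theta\int e^{Z}\dd\mu,\qquad Z(y):=\eta\,x\cdot\Sigma^{-1}y-\frac\eta2\,y\cdot\Sigma^{-1}y. $$
Let $f(y):=1+t\,\omega\cdot y/r$. Then $0<f<2$ in $B_r$ and $\int f\dd\mu=1$. Jensen's inequality for the probability measure $f\mu$ gives
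$$ \log\int e^Z\dd\mu\geq\int Zf\dd\mu-\int f\log f\dd\mu. $$
We have $\int yf(y)\dd\mu=(t/r)\Sigma\omega$ and $\int y\cdot\Sigma^{-1}y\dd\mu=N$. Hence
$$ \int Zf\dd\mu\geq\frac{\eta t}{r}|x|-N\eta. $$
Finally, $\int f\log f\dd\mu\leq\int f(f-1)\dd\mu=\int(f-1)^2\dd\mu\leq t^2\sigma$.
\end{proof}

The vector $p$ may be very large. The next lemma locates the maximum of $\psi$ without any bound on $p$. We call $\varphi\in C_0(\R^N)$ a \emph{profile} if $0<\varphi\leq\varphi(0)=1$.

\begin{lemma}\label{LE:CENTRE}
Let $g:\R\to\R$ be strictly increasing with $g(0)=0$, and let $K,D>0$. Suppose that a positive function $\Psi\in C_0(\R^N)$ satisfies $\Le\Psi\geq g(K|x|-D)\Psi$ in $\R^N$. Then there is a profile $\varphi$ with $\Le\varphi\geq g(K|x|-2D)\varphi$ in $\R^N$.
\end{lemma}

\begin{proof}
At a maximum point $x_*$ of $\Psi$ we have $\Le\Psi(x_*)\leq0$, so $K|x_*|\leq D$. The function $\varphi:=\Psi(x_*+\cdot)/\Psi(x_*)$ has the required properties.
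\end{proof}

We shall verify the following property in two situations.
\begin{itemize}
\item[(P)] The kernel $J$ is not one-sided. Moreover, given $\delta\in(0,1)$, $\rho>0$ and $A\geq1$, for every small enough $\eps$ there is a profile $\varphi$ such that
$$ \Le\varphi\geq-\delta\varphi\ \text{ in }\R^N\qquad\text{and}\qquad\Le\varphi\geq A\varphi\ \text{ in }\R^N\setminus B_\rho. $$
\end{itemize}

\begin{prop}\label{PR:CRIT}
Condition \eqref{CRIT} implies \textup{(P)}.
\end{prop}

\begin{proof}
Set $K:=(2A+1)/\rho$. Choose an admissible pair $(r,q)$ such that
$$ q\geq2A,\qquad Kr\leq q,\qquad(N+1)(K^2qr^2)^{1/3}\leq\delta/8. $$
If $m=0$, take $q=2A$ and $r$ small. If $m>0$, any small $r$ will do, since $qr^2=r^{2-m}$ and $m<2$. Write $G:=G_{\eps,q}$ and $\Theta:=\Theta(G,r)$. By Lemma~\ref{LE:SCALE}, for all small $\eps\leq1$,
$$ \Theta>\frac{q}{1+q}\qquad\text{and}\qquad-q\log\Theta\leq\frac\delta8. $$
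Suppose that the restriction of $G$ to $B_r$ were carried by $\{\omega\cdot y\leq0\}$. Taking $p=s\omega$ with $s\to\infty$, we would get $\Theta\leq G(\{\omega\cdot y=0\})=q\eps^m/(1+q\eps^m)$, a contradiction. So this restriction is not one-sided. By \eqref{DEF:G}, neither is $J$.

Apply Lemma~\ref{LE:GAUSS} with $\nu=G$, $t=(Kr/q)^{1/3}$ and $\eta=t^2$. Since $q\eta t/r=K$ and $qt^2=(K^2qr^2)^{1/3}$, the positive function $\Psi:=G\ast\psi\in C_0(\R^N)$ satisfies
$$ \Psi\geq\exp\Big(\frac{K|x|-\delta/4}{q}\Big)\psi. $$
Put $g(s):=q(1-e^{-s/q})$. By \eqref{RES},
$$ \Le\Psi=q(\Psi-\psi)\geq g(K|x|-\delta/4)\Psi. $$
Lemma~\ref{LE:CENTRE} yields a profile with $\Le\varphi\geq g(K|x|-\delta/2)\varphi$. Now $g(s)\geq2s$ on $[-q,0]$ and $g(s)\geq s/2$ on $[0,q]$. Hence $g(-\delta/2)\geq-\delta$ and $g(K\rho-\delta/2)\geq g(2A)\geq A$.
\end{proof}

\begin{prop}\label{PR:TAIL}
Let $K,r,\eps>0$ with $T^*(r/\eps)\leq1/2$, and set
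$$ h_\eps(r):=\frac1{\eps^m}\int_0^12s\,T^*(sr/\eps)\dd s. $$
Then there is a profile $\varphi$ such that
\begin{equation}\label{PROFILE}
\Le\varphi\geq\big(K|x|-2NKr-6h_\eps(r)\big)\varphi\quad\text{in }\R^N.
\end{equation}
In particular, \textup{(P)} holds if $R^mT^*(R)\to0$ as $R\to\infty$.
\end{prop}

\begin{proof}
Let $R:=r/\eps$ and $\Theta:=\Theta(J_\eps,r)=1-T^*(R)\geq1/2$. The restriction of $J_\eps$ to $B_r$ is not one-sided, for otherwise $\Theta$ would vanish. Apply Lemma~\ref{LE:GAUSS} with $\nu=J_\eps$, $t=1$ and $\eta=Kr\eps^m$. For $0<s<1$,
$$ \mu(B_{sr})\geq\Theta^{-1}\,\Theta(J_\eps,sr)\geq1-T^*(sR). $$
Therefore $\sigma=\int_0^12s\,\mu(\{|y|\geq sr\})\dd s\leq\eps^mh_\eps(r)$. Since $T^*$ is nonincreasing, we also have $-\log\Theta\leq2T^*(R)\leq2\eps^mh_\eps(r)$. Using $e^s\geq1+s$ in \eqref{GAUSS}, we obtain
$$ \Le\psi\geq\big(K|x|-NKr-3h_\eps(r)\big)\psi. $$
Lemma~\ref{LE:CENTRE} gives \eqref{PROFILE}.

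Suppose now that $R^mT^*(R)\to0$. For fixed $r$, dominated convergence and $m<2$ give
$$ h_\eps(r)=r^{-m}\int_0^12s^{1-m}\,(sR)^mT^*(sR)\dd s\longrightarrow0\quad\text{as }\eps\to0^+. $$
To obtain (P), take $K=(A+\delta)/\rho$ and $r=\delta/(4NK)$.
\end{proof}

\section{Existence, uniqueness and asymptotic analysis}

\subsection{Comparison principles}
The first lemma combines monotone iteration with the sweeping argument of \cite[Section 6.3]{Cov10}, which \cite{Br} uses in balls. The sign of $a$ at infinity allows us to sweep in the whole space; compare the exterior comparison principle in \cite[Section 2]{Cov20}.

\begin{lemma}\label{LE:COMP}
Suppose that $J$ is not one-sided, and let $\eps>0$. Then \eqref{KPP} has at most one nontrivial solution. If there is a nontrivial sub-solution $\underline u\leq M$, then a nontrivial solution $u$ exists, and $u\geq\underline u$.
\end{lemma}

\begin{proof}
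Let $u$ and $v$ be nontrivial solutions. By Lemma~\ref{LE:POS}, they are positive and belong to $C_0(\R^N)$. Set $\gamma:=\max\{1,\max_{|x|\leq R_0}u/v\}$ and $z:=u-\gamma v$. Then
$$ \Le z=-az+u^2-\gamma v^2. $$
A positive maximum of $z$ could only be attained outside $B_{R_0}$, and there we would have $0\geq\Le z\geq\ell z>0$. Hence $z\leq0$. If $\gamma>1$, then $z$ vanishes at some point, at which $0\geq\Le z=(\gamma^2-\gamma)v^2>0$. So $\gamma=1$ and $u\leq v$. Exchanging $u$ and $v$ proves uniqueness.

For existence, let $q:=3\|a\|_\infty$. The function $F(x,s):=s+s(a(x)-s)/q$ is nondecreasing in $s\in[0,M]$, with $F(x,0)=0$ and $F(x,M)\leq M$. By \eqref{RES},
$$ G_{\eps,q}\ast F(\cdot,\underline u)\geq G_{\eps,q}\ast(\underline u-q^{-1}\Le\underline u)=\underline u. $$
So the sequence $u_0:=\underline u$, $u_{j+1}:=G_{\eps,q}\ast F(\cdot,u_j)$ is nondecreasing and bounded by $M$. Its limit satisfies \eqref{FIX}.
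\end{proof}

\begin{lemma}\label{LE:UPPER}
Let $u\in C_0(\R^N)$ be a solution and let $g\in C_0(\R^N)$. Then
$$ u\leq a^++2\|g-a^+\|_\infty+\|\Le g\|_\infty^{1/2}\quad\text{in }\R^N. $$
\end{lemma}

\begin{proof}
We may assume that $u-g$ has a positive maximum, at a point $x$. At this point, $u(u-a)=\Le u\leq\Le g$. If $u(x)>a^+(x)$, then also $(u-a^+)^2\leq u(u-a)$ at $x$. In all cases, therefore, $u(x)-a^+(x)\leq\|\Le g\|_\infty^{1/2}$. It follows that $\max(u-g)\leq\|g-a^+\|_\infty+\|\Le g\|_\infty^{1/2}$, which gives the claim.
\end{proof}

\subsection{Proof of Theorems~\ref{TH:EVEN} and \ref{TH:GEN}}
Let $J$ be any probability density. Clearly (ii) implies (i). Steps 1--3 show that (P) implies (ii), and Step 4 shows that (i) implies \eqref{CRIT}. Together with Proposition~\ref{PR:CRIT}, this proves that (i), (ii), (P) and \eqref{CRIT} are equivalent. Step 5 derives the explicit conditions.

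\medskip
\noindent\emph{Step 1. Property \textup{(P)} gives existence, uniqueness and a uniform lower bound}
\smallskip

Let $0<\delta<\min\{1,M/2\}$. Choose $\rho>0$ such that $a(x)\geq a(z)-\delta$ whenever $|z|\leq R_0$ and $|x-z|<\rho$. For small $\eps$, let $\varphi$ be the profile given by (P) with $A=1+2\|a\|_\infty$. For any $z$ with $a(z)>2\delta$, set
$$ \underline u:=(a(z)-2\delta)\,\varphi(\cdot-z). $$
In $B_\rho(z)$ we have $\Le\underline u\geq-\delta\underline u$ and $a-\underline u\geq\delta$. Elsewhere we have $\Le\underline u\geq A\underline u$ and $a-\underline u\geq-A$. Thus $\underline u$ is a sub-solution.

By Lemmas~\ref{LE:APRIORI}, \ref{LE:POS} and \ref{LE:COMP}, there is a unique nontrivial solution $u_\eps$, it is positive and belongs to $L^1\cap C_0(\R^N)$, and $u_\eps(z)\geq a(z)-2\delta$. The threshold on $\eps$ does not depend on $z$. Hence, for small $\eps$,
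\begin{equation}\label{LOWER}
u_\eps\geq a^+-2\delta\quad\text{in }\R^N.
\end{equation}
Since $\delta$ is arbitrarily small, (i) holds.

\medskip
\noindent\emph{Step 2. Statement \textup{(i)} implies that $G_{\eps,q}\to\delta_0$}
\smallskip

Assume (i). By dominated convergence, $\|(a-u_\eps)^+\|_1\to0$. Let $w_\eps$ be given by \eqref{DEF:w} with $q=\ell$. By Lemma~\ref{LE:APRIORI},
$$ w_\eps-G_{\eps,\ell}\ast w_\eps\leq w_\eps-u_\eps\leq\frac M\ell(a-u_\eps)^+. $$
The left-hand side has integral zero, so its $L^1$ norm is twice that of its positive part, and tends to zero. Consequently $(1-\widehat{G_{\eps,\ell}})\widehat{w_\eps}\to0$ uniformly.

Since $w_\eps\geq0$ is carried by $B_{R_0}$, we have $\operatorname{Re}\widehat{w_\eps}(\xi)\geq\frac12\int w_\eps$ for $|\xi|\leq1/R_0$. By Fatou's lemma, $\liminf\int w_\eps\geq\int a^+>0$. In view of \eqref{SYMB}, $\lambda_\eps\to0$ uniformly for $|\xi|\leq1/R_0$. The identity $\lambda_\eps(s\xi)=s^m\lambda_{s\eps}(\xi)$ then gives
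\begin{equation}\label{LAMBDA}
\lambda_\eps\to0\quad\text{locally uniformly in }\R^N.
\end{equation}
By \eqref{SYMB} and L\'evy's continuity theorem,
\begin{equation}\label{DIRAC}
\lim_{\eps\to0^+}G_{\eps,q}(B_\rho)=1\quad\text{for all }q,\rho>0.
\end{equation}

\medskip
\noindent\emph{Step 3. Property \textup{(P)} implies \textup{(ii)}}
\smallskip

By Steps 1 and 2, both \eqref{LOWER} and \eqref{DIRAC} hold. Let $g_\eps:=G_{\eps,1}\ast a^+\in C_0(\R^N)$. Since $a^+$ is bounded and uniformly continuous, \eqref{DIRAC} gives $\|g_\eps-a^+\|_\infty\to0$. By \eqref{RES}, $\Le g_\eps=g_\eps-a^+$. Lemma~\ref{LE:UPPER} and \eqref{LOWER} now show that $\|u_\eps-a^+\|_\infty\to0$. Moreover, by Lemma~\ref{LE:APRIORI},
\begin{equation}\label{MASS}
\int_{|x|\geq R_0+\rho}u_\eps\leq M\Big(1+\frac M\ell\Big)|B_{R_0}|\;G_{\eps,\ell}(\R^N\setminus B_\rho)\quad\text{for all }\rho>0.
\end{equation}
The right-hand side tends to zero, so the convergence also holds in $L^1(\R^N)$.

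\medskip
\noindent\emph{Step 4. Statement \textup{(i)} implies \eqref{CRIT}}
\smallskip

Assume (i), and fix an admissible pair with $r\geq2R_0$ and $q\leq\ell$. Suppose that \eqref{CRIT} fails. By Lemma~\ref{LE:SCALE}, there are $\theta\in(0,1)$, $\eps_n\to0$ and $p_n\in\R^N$ such that
$$ \int_{B_r}e^{p_n\cdot y}\dd G_{\eps_n,q}(y)\leq\theta. $$
For every $\rho<r$, the left-hand side is at least $e^{-\rho|p_n|}G_{\eps_n,q}(B_\rho)$. So \eqref{DIRAC} forces $|p_n|\to\infty$. Passing to a subsequence, we may assume that $p_n/|p_n|\to\omega$.

Choose $\delta\in(0,M)$ such that $\theta':=\theta(1+\delta/q)<1$, and let $E:=\{a\geq\delta\}$. Let $w_n$ be associated with $u_{\eps_n}$ by \eqref{DEF:w}. Outside $E$ we have $w_n\leq(1+\delta/q)u_{\eps_n}$, and on $E$ we have $w_n\leq C:=M(1+M/q)$. By \eqref{WEIGHT}, the finite number $S_n:=\esssup_{B_{R_0}}e^{p_n\cdot x}u_{\eps_n}(x)$ satisfies
$$ S_n\leq\max\Big\{\theta'S_n,\ C\max_{z\in E}e^{p_n\cdot z}\Big\}. $$
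Since $\theta'<1$, we deduce that
$$ u_{\eps_n}(x)\leq C\max_{z\in E}e^{p_n\cdot(z-x)}\quad\text{for a.e. }x\in B_{R_0}. $$
Hence $u_{\eps_n}\to0$ almost everywhere in the open set
$$ \Big\{x\in\R^N:\ a(x)>0,\ \ \omega\cdot x>\max_{z\in E}\omega\cdot z\Big\}. $$
This set is not empty, because $E$ is a nonempty compact subset of the open set $\{a>0\}$. This contradicts (i).

\medskip
\noindent\emph{Step 5. The explicit conditions}
\smallskip

There is $c_N>0$ such that $\int_{B_1}(1-\cos(\xi\cdot y))\dd\xi\geq c_N$ for $|y|\geq1$. Hence
$$ c_N\,\eps^{-m}T(1/\eps)\leq\int_{B_1}\operatorname{Re}\lambda_\eps(\xi)\dd\xi. $$
By \eqref{LAMBDA}, the condition $R^mT(R)\to0$ is necessary. By Proposition~\ref{PR:TAIL}, the condition $R^mT^*(R)\to0$ is sufficient. This proves Theorem~\ref{TH:GEN}(a). It also proves Theorem~\ref{TH:EVEN}, since $T^*=T$ for even kernels. Part (b) is contained in Lemma~\ref{LE:SCALE}.

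For (c), let $J$ be centred and set $b(R):=\int_{|y|\geq R}|y|J(y)\dd y$. Fix $R_1$ with $\int_{B_{R_1}}J>0$. We have $e^s-1-s\geq\frac14\min\{s^2,|s|\}$, and $J$ gives no mass to hyperplanes. So there is $c_0>0$ such that
$$ \int_{B_{R_1}}(e^{p\cdot y}-1-p\cdot y)J(y)\dd y\geq c_0\min\{|p|^2,|p|\}\quad\text{for all }p\in\R^N. $$
Since $J$ is centred, it follows for $R\geq R_1$ that
$$ \int_{B_R}e^{p\cdot y}J(y)\dd y\geq1-T(R)-|p|\,b(R)+c_0\min\{|p|^2,|p|\}. $$
For large $R$ we have $b(R)\leq c_0$, and minimizing over $p$ gives
\begin{equation}\label{TSTAR}
T^*(R)\leq T(R)+\frac{b(R)^2}{4c_0}.
\end{equation}
If the moment of order $1+m/2$ is finite, then $b(R)=o(R^{-m/2})$ and $T(R)=o(R^{-1-m/2})$. Thus $T^*(R)=o(R^{-m})$, and (a) applies. \qed

\begin{remark}
Lemma~\ref{LE:APRIORI} and Step 2 do not use $m<2$. Every kernel satisfies $\operatorname{Re}(1-\widehat J(\xi))\geq c|\xi|^2$ near the origin, with $c>0$. So \eqref{LAMBDA}, and with it (i), fails for every kernel when $m\geq2$.
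\end{remark}

\subsection{Proof of Theorem~\ref{TH:HEAVY}}
For $f\in L^2(\R^N)$, set
$$ \cE_\eps(f):=-\int f\,\Le f=\frac1{2\eps^m}\int J_\eps(y)\,\|f(\cdot+y)-f\|_2^2\dd y. $$
By Lemma~\ref{LE:APRIORI}, every solution $u$ lies in $L^2(\R^N)$. Multiplying \eqref{KPP} by $u$, we get
\begin{equation}\label{ENERGY}
0\leq\cE_\eps(u)=\int(a-u)u^2\leq M\int_{B_{R_0}}u^2-\ell\int_{\R^N\setminus B_{R_0}}u^2.
\end{equation}

\medskip
\noindent\emph{Step 1. Proof of \textup{(a)}}
\smallskip

Let $u$ be a nontrivial solution and let $\theta:=(\ell/(\ell+M))^{1/2}$. By \eqref{ENERGY}, $\|u\|_{L^2(B_{R_0})}\geq\theta\|u\|_2$. Fix integers $k\geq2R_0$ and $n\geq4/\theta^2$. If $|y|\geq1$, the balls $B_{R_0}(jky)$, $1\leq j\leq n$, are disjoint. On one of them, the $L^2$ norm of $u$ is at most $\theta\|u\|_2/2$. For this $j$,
$$ \frac\theta2\|u\|_2\leq\|u(\cdot+jky)-u\|_2\leq nk\,\|u(\cdot+y)-u\|_2. $$
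Inserting this in \eqref{ENERGY}, we obtain $\eps^{-m}T(1/\eps)\leq8Mn^2k^2/\theta^2=:C_a$.

\medskip
\noindent\emph{Step 2. Compactness in the critical case}
\smallskip

Assume the hypotheses of (b). Let $\chi(s)$ be the average of $1-\cos(s\omega_1)$ over the unit vectors $\omega$. For $|\xi|=1$ we have $\lambda_\eps(\xi)=\int_0^\infty\chi\dd\pi_\eps$, where the measure $\pi_\eps$ is defined by $\pi_\eps([s,\infty))=\eps^{-m}T(s/\eps)$. These tails converge to $cs^{-m}$ and are bounded by $Cs^{-m}$. Since $\chi$ is continuous and $0\leq\chi(s)\leq\min\{2,s^2\}$, we get
$$ \lambda_\eps(\xi)\longrightarrow\kappa:=cm\int_0^\infty\chi(s)s^{-1-m}\dd s. $$
In other words, $1-\widehat J(\xi)\sim\kappa|\xi|^m$ as $\xi\to0$. Also, $\widehat J<1$ away from the origin, and $\widehat J\to0$ at infinity. Hence, for all $\xi$,
\begin{equation}\label{STABLE}
\lambda_\eps(\xi)\to\kappa|\xi|^m,\qquad C^{-1}\min\{|\xi|^m,\eps^{-m}\}\leq\lambda_\eps(\xi)\leq C|\xi|^m.
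\end{equation}

Let $\eps\to0$ along any sequence. By \eqref{SYMB}, \eqref{STABLE} and L\'evy's theorem, the measures $G_{\eps,\ell}$ are tight. Since \eqref{MASS} holds for every solution and $u_\eps\leq M$, the sequence $(u_\eps)$ is bounded in $L^2$, and $\int_{|x|>R}u_\eps^2\to0$ uniformly as $R\to\infty$. By \eqref{ENERGY}, the energies $\cE_\eps(u_\eps)=(2\pi)^{-N}\int\lambda_\eps|\widehat{u_\eps}|^2$ are bounded, so
$$ \int_{|\xi|>R}|\widehat{u_\eps}|^2\leq C\max\{R^{-m},\eps^m\}. $$
A bounded sequence in $L^2$ with uniformly small tails in both $x$ and $\xi$ is relatively compact \cite{Pego}. Thus a subsequence converges in $L^2$, hence in $L^3$, to some $v$ with $0\leq v\leq M$. By \eqref{STABLE} and Plancherel's theorem, $v$ is a weak solution of the fractional equation. Fatou's lemma and \eqref{ENERGY} give $\cE(v)\leq\int(a-v)v^2$. So $v\in H^{m/2}(\R^N)$ and
\begin{equation}\label{IV}
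I(v)\leq-\frac16\int v^3.
\end{equation}

\medskip
\noindent\emph{Step 3. Identification of the limit}
\smallskip

We claim that
\begin{equation}\label{PICONE}
\cE_\eps(f)\geq\int(a-u_\eps)f^2\quad\text{for all }f\in C_c^\infty(\R^N).
\end{equation}
Let $U>0$ be bounded and locally bounded away from zero. Since $J$ is even and
$$ \frac{U(y)}{U(x)}f(x)^2+\frac{U(x)}{U(y)}f(y)^2\geq2f(x)f(y), $$
we have the classical Picone inequality $\cE_\eps(f)\geq-\int f^2\,\Le U/U$. If $u_\eps>0$, the choice $U=u_\eps$ gives \eqref{PICONE}.

Suppose that there is no nontrivial solution. Let $0<\eta<1$ and $q:=\|a\|_\infty+2(M+1)$. The map $U\mapsto G_{\eps,q}\ast\big(U+(U(a-U)+\eta)/q\big)$ preserves the set of functions with values in $[0,M+1]$, and is nondecreasing there. Iterating it from $0$, we obtain a function $U_\eta$ with
$$ \Le U_\eta+U_\eta(a-U_\eta)+\eta=0,\qquad\eta/q\leq U_\eta\leq M+1. $$
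As $\eta\downarrow0$, the functions $U_\eta$ decrease to a solution of \eqref{KPP}, which vanishes almost everywhere. Picone's inequality gives $\cE_\eps(f)\geq\int(a-U_\eta)f^2$, and \eqref{PICONE} follows on letting $\eta\to0$.

By \eqref{STABLE}, \eqref{PICONE} and density,
\begin{equation}\label{PICONE0}
\cE(f)\geq\int(a-v)f^2\quad\text{for all }f\in H^{m/2}(\R^N).
\end{equation}
For nonnegative $f\in H^{m/2}\cap L^3(\R^N)$, it follows that
$$ I(f)\geq\int\Big(\frac{f^3}3-\frac{vf^2}2\Big)=-\frac16\int v^3+\frac16\int(f-v)^2(2f+v). $$
Comparing with \eqref{IV}, we see that $I(v)=-\frac16\int v^3$ and that $v$ is the unique minimizer. The limit is therefore independent of the subsequence, and $u_\eps\to v$ in $L^2(\R^N)$.

If $v=a^+$, the identity $I(v)=-\frac16\int v^3$ becomes $\cE(a^+)=0$, which is impossible. If $v=0$, then $\cE(f)\geq\int af^2$ for all $f$, by \eqref{PICONE0}. Conversely, this inequality gives $I\geq0$, and so $v=0$. \qed

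\subsection{Proof of Theorem~\ref{TH:RATE}}
By Theorem~\ref{TH:GEN}(c), $u_\eps$ exists for small $\eps$. Let $K$ be the Lipschitz constant of $a$, and set $r:=\eps^{(2-m)/3}$. Then $r\to0$ and $r/\eps\to\infty$.

Let $M_2:=\int|y|^2J(y)\dd y$. We have $\int_0^\infty2sT(s)\dd s=\int_0^\infty b(s)\dd s=M_2$ and $s\,b(s)\leq M_2$. So \eqref{TSTAR} gives $\int_0^\infty sT^*(s)\dd s<\infty$, whence $h_\eps(r)\leq C\eps^{2-m}r^{-2}=Cr$. Proposition~\ref{PR:TAIL} provides a profile with $\Le\varphi\geq(K|x|-C_1r)\varphi$. Since $a(x)\geq a(z)-K|x-z|$, the function $(a(z)-C_1r)\varphi(\cdot-z)$ is a sub-solution whenever $a(z)>C_1r$. By Lemma~\ref{LE:COMP}, $u_\eps\geq a^+-C_1r$.

Next, fix a nonnegative $\zeta\in C_c^\infty(B_1)$ with unit mass and $\zeta(0)>0$, and let $\zeta_r:=r^{-N}\zeta(\cdot/r)$. The function $g:=\zeta_r\ast a^+$ satisfies $\|g-a^+\|_\infty\leq Kr$ and $\|D^2g\|_\infty\leq C/r$. Since $J$ is centred, Taylor's formula gives $\|\Le g\|_\infty\leq C\eps^{2-m}/r=Cr^2$. By Lemma~\ref{LE:UPPER}, $u_\eps\leq a^++Cr$.

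For the reverse inequality, suppose that $\|u_\eps-a^+\|_\infty=o(r)$ along a sequence. Set
$$ U_\eps(x):=\frac{u_\eps(x_0+rx)}r,\qquad W_\eps:=\zeta\ast U_\eps,\qquad U(x):=(\nabla a(x_0)\cdot x)^+. $$
Up to a uniform error $o(1)$, $U_\eps$ equals the $K$-Lipschitz function $a^+(x_0+rx)/r$, which tends to $U$ locally uniformly. So $D^2W_\eps$ is uniformly bounded in $\R^N$ and converges locally uniformly to $D^2(\zeta\ast U)$. By Taylor's formula and dominated convergence,
\begin{align*}
\frac{\Le(\zeta_r\ast u_\eps)(x_0)}{r^2}&=\frac{r^2}{\eps^2}\int J(y)\Big(W_\eps\Big(-\frac{\eps y}r\Big)-W_\eps(0)\Big)\dd y\\
&\longrightarrow\frac12\int J(y)\,y\cdot D^2(\zeta\ast U)(0)\,y\dd y.
\end{align*}
The limit is a positive multiple of $\int J(y)(\nabla a(x_0)\cdot y)^2\dd y$, so it is positive. On the other hand, uniformly in $B_r(x_0)$,
$$ \Le u_\eps=u_\eps(u_\eps-a)=(u_\eps-a^+)(u_\eps+a^+-a)=o(r^2). $$
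Thus $\Le(\zeta_r\ast u_\eps)(x_0)=o(r^2)$, a contradiction. \qed

\appendix
\section{}

We show that the order $1+m/2$ in Theorem~\ref{TH:GEN}(c) cannot be lowered. The kernel below has mean zero only because of rare and very long jumps. These jumps overshoot the niche, and the remaining ones have a bias that the population cannot withstand.

\begin{prop}
Let $0<m<2$. There are a bounded centred probability density $J$, with finite moments of all orders in $[0,1+m/2)$, and a sequence $\eps_n\to0$ with the following property. For every $a$ satisfying \eqref{HA}, equation \eqref{KPP} with $\eps=\eps_n$ has no nontrivial solution when $n$ is large.
\end{prop}

\begin{proof}
Let $d_{n+1}:=e^{d_n}$ and $c_n:=d_n^{-1-m/2}(\log d_n)^2$, with $d_1$ so large that $\sum_nc_n<1$. Let $X$ be a random variable that equals $d_n$ with probability $c_n$, and $0$ with the remaining probability. Let $V$ be independent of $X$ and uniform in $B_1$, and let $\mathbf e$ be a unit vector. We take for $J$ the density of
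$$ Y:=(X-\E X)\,\mathbf e+V. $$
It is bounded and centred, and it has the stated moments.

Let $n$ be large and set $\eps=\eps_n:=n/d_n$. Write $Y\cdot\mathbf e=Y'+Y''$, where $Y'':=X\one_{\{X\geq d_n\}}$. Then
$$ |Y'|\leq2d_{n-1}=2\log d_n,\qquad b_n:=-\E Y'=\sum_{j\geq n}c_jd_j\sim d_n^{-m/2}(\log d_n)^2. $$
Put $\gamma_n:=\eps^m/b_n$. As $n\to\infty$,
\begin{equation}\label{SCALES}
\frac{\gamma_n^2(\log d_n)^2}{\eps^m}\sim\frac{n^m}{(\log d_n)^2}\to0,\qquad\frac{\gamma_n}\eps\sim\frac{n^{m-1}d_n^{1-m/2}}{(\log d_n)^2}\to\infty.
\end{equation}
Hoeffding's lemma \cite{Hoe} states that $\E e^{sZ}\leq\exp(s\,\E Z+s^2L^2/2)$ for all $s\in\R$ if $|Z|\leq L$. So, for each fixed $\alpha\in\R$,
$$ \E e^{\alpha\gamma_nY'}\leq\exp\big(-(\alpha+o(1))\eps^m\big). $$

Let $Y_1,Y_2,\dots$ be independent copies of $Y$. Let $\tau$ be independent of them, with $\Prob(\tau=k)=\ell\eps^m(1+\ell\eps^m)^{-k-1}$ for $k\geq0$. Then $G_{\eps,\ell}$ is the law of $\eps(Y_1+\dots+Y_\tau)$. Set $S':=\sum_{i\leq\tau}Y_i'$ and $S'':=\sum_{i\leq\tau}Y_i''$. Since $\E z^\tau=\ell\eps^m/(1+\ell\eps^m-z)$ for $0<z<1+\ell\eps^m$, we obtain
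\begin{equation}\label{LAPLACE}
\limsup_{n\to\infty}\E e^{\alpha\gamma_nS'}\leq\frac\ell{\ell+\alpha}\quad\text{for all }\alpha>-\ell.
\end{equation}

Let $r:=2R_0$ and take $p=(2M\gamma_n/\eps)\,\mathbf e$ in the definition of $\Theta$. Either $S''=0$ or $S''\geq d_n=n/\eps$. Therefore
$$ \Theta(G_{\eps,\ell},r)\leq\E e^{2M\gamma_nS'}+e^{2Mr\gamma_n/\eps}\,\Prob\Big(S'\leq-\frac{n-r}\eps\Big). $$
By Markov's inequality and \eqref{LAPLACE} with $\alpha=-\ell/2$, for large $n$ the last term is at most
$$ 3\exp\Big(\frac{\gamma_n}\eps\Big(2Mr-\frac\ell2(n-r)\Big)\Big), $$
which tends to zero by \eqref{SCALES}. Using \eqref{LAPLACE} with $\alpha=2M$, we conclude that
$$ \limsup_{n\to\infty}\Theta(G_{\eps_n,\ell},2R_0)\leq\frac\ell{\ell+2M}<\frac\ell{\ell+M}. $$
By \eqref{NEC}, there is no nontrivial solution for large $n$.
\end{proof}

\end{document}
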